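\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\overline\Phi}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\REL}{\mathrm{REL}}
\allowdisplaybreaks

\title{An Asymptotic Factor of 1.18 for Continuous-Review\\
Lost-Sales and Dual-Sourcing Inventory Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider lost-sales and dual-sourcing systems under continuous review,
with unit Poisson demand and fixed lead times. When the lead time, or the
lead-time difference, grows in proportion to the unit cost of a lost or
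expedited sale, Tong and Xu~\cite{TX} prove approximation factors of
$1.248977$ for the better of base-stock and constant-order policies and
$1.599528$ for the better of dual-index and tailored base-surge policies.
We reduce both factors to $1.18$. The dual-sourcing guarantee holds for
every backorder penalty. For lost sales we also show that capped base-stock
policies achieve $1.11$, and that the factor of the two uncapped policies
is at least $1.099$. The lower bound on the optimal cost reads demand
backward from the present and stops when the path crosses a barrier. Flat
and square-root barriers give closed forms, and a single-crossing argument
carries the lost-sales comparisons to all backorder penalties. The numerical
steps can be checked with a normal table and a calculator.
\end{abstract}

\section{Introduction}

This paper concerns two inventory systems in which unit demands follow a
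Poisson process and orders can be placed at any instant. The
\emph{lost-sales model} has a single supplier with a fixed lead time. Stock
incurs a holding cost, and a customer who finds none leaves at a penalty.
The \emph{dual-sourcing model} has a regular supplier and a faster express
supplier who charges a premium. Its customers wait for stock, at a backorder
penalty per unit of time. In either model the state includes the due date of
every outstanding order, and no optimal policy is known.

Each model has a standard policy that responds to demand and another that
orders at a steady pace. For lost sales these are the \emph{base-stock} (BS)
and \emph{constant-order} (CO) policies. For dual sourcing they are the
\emph{dual-index} (DI) and \emph{tailored base-surge} (TBS) policies. A
\emph{capped base-stock} (CBS) policy pursues a base-stock target but limits
the frequency of orders. We measure all of them against the least long-run
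average cost of a nonanticipating policy.

Xin~\cite{Xin22} proved that the better policy of each pair is asymptotically
within a factor $1.79$ of this optimum under proportional growth of lead time
and unit cost. Tong and Xu~\cite{TX} lowered the factors to $1.248977$ for
lost sales and $1.599528$ for dual sourcing. They also obtained $1.248977$
for dual sourcing above an unspecified backorder penalty. For lost sales,
Hu~\cite{Hu} proved that BS alone has the tight factor $\sqrt2$ over all
finite parameters. To our knowledge these are the best guarantees stated so
far, and those for CBS are inherited from them.

\subsection{Contributions and comparison with Tong and Xu}

Theorem~\ref{thm:main} gives the factor $1.18$ for both pairs, with the
models, benchmark, and order of limits of \cite{TX}. No condition on the
backorder penalty is needed. The theorem also gives $1.11$ for CBS and places
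the exact factor of the BS/CO pair in $[1.099,1.18]$. Two questions from the
conclusion of \cite{TX} are addressed along the way: their backorder-penalty
threshold can be taken to be zero, and a joint analysis of target and cap
does give a smaller lost-sales factor. Table~\ref{tab:comparison} lists the
guarantees.

The lower bound starts from an event of high demand over the most recent lead
time. Regular deliveries in that window cannot respond to the event. Lost
sales and express deliveries can respond, but only to demand that precedes
them. We therefore choose an event that is usually ruled out by the last part
of the window alone: the demand path, read backward, must stay above a
barrier. The flow of lost or express units is then weighted by the mean
crossing time of the barrier. The only backlog in the inequality is the one at
the end of the window, so a single argument serves both models.

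For dual sourcing we show that a comparison between a DI policy and a
square-root barrier remains true when the backorder penalty is lowered. Most
of the two-parameter region then reduces to the lost-sales checks. For CBS we
use the fact that the cap limits the pipeline, so that a stockout can occur
only when the inventory position is well below its target.

\begin{table}[htbp]
\centering\small
\caption{Asymptotic approximation factors under proportional growth.}
\label{tab:comparison}
\begin{tabular}{@{}llccc@{}}
\toprule
Model & Policies & \cite{Xin22} & \cite{TX} & This paper\\\midrule
Lost sales & BS or CO & 1.79 & 1.248977 & 1.18\\
Lost sales & CBS & 1.79 & 1.248977 & 1.11\\
Dual sourcing & DI or TBS & 1.79 & 1.599528 & 1.18\\
Dual sourcing, large backorder penalty & DI or TBS & 1.79 & 1.248977 & 1.18\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related literature}

\paragraph{Lost-sales inventory.}
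Reiman~\cite{Reiman} compared BS with CO under proportional growth. In
periodic review, BS is asymptotically optimal for large penalties \cite{Huh}
and CO for large lead times \cite{Goldberg}. Hill~\cite{Hill} studied a
minimum delay between unit orders, and Xin~\cite{Xin21,Xin22} analyzed capped
policies in periodic and continuous review. Our CBS bound has the form of the
average cost of a Brownian motion regulated at two barriers \cite{Harrison}.

\paragraph{Dual sourcing.}
DI policies are studied in \cite{VSW,SZ} and TBS policies in \cite{AVM}.
Xin and Goldberg~\cite{XG} prove that periodic-review TBS is asymptotically
optimal as the regular lead time grows at fixed costs. We take the
continuous-review cost formulas from \cite{Xin22,TX}.

\paragraph{Lower-bound methods.}
The closest predecessor of our inequality is \cite[Lemma~4.1]{TX}, which
controls an interior backlog by enlarging an event to one that depends only on
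later demand. We borrow this device and apply it to every increment of the
lost or express flow. Hu~\cite{Hu} derives a lost-sales bound from a potential
on committed units. Our use of concavity in the penalty to fill the gaps
between selected points follows his. His theorem compares that bound with BS
only. A formal normal approximation of it, which we neither justify nor use,
suggests a quotient near $1.20$ where BS and CO tie. That would be smaller
than the quotient in \cite{TX} and larger than ours. Martingale identities for
square-root boundaries are classical \cite{Shepp}; those below are instances
of the first-passage equations of Peskir~\cite{Peskir}.

\paragraph{Organization.}
Section~\ref{sec:models} contains the models, the theorem, and the policy
costs. Sections~\ref{sec:ls} and~\ref{sec:ds} treat lost sales and dual
sourcing, and Section~\ref{sec:num} collects policy parameters.
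Appendix~\ref{app:normal} proves the facts about the normal law, and
Appendix~\ref{app:inputs} lists the numerical inputs.

\section{Models and main results}\label{sec:models}

Demand $D$ is a Poisson process of rate $\lambda$, and the holding cost rate
is one. The system starts empty. A policy may use past information and
independent randomization, so future demand increments are independent of what
it knows. Cumulative orders have finite means. There are no setup costs,
cancellations, or disposals. We write $\OPT$ for the infimum cost over all such
policies and $C^*_{\rm P}$ for the infimum over a family $\rm P$.

To treat the models together, we denote by $c$ both the lost-sales penalty
(called $p$ in \cite{Xin22,TX}) and the express premium. The letter $p$ is
reserved for the backorder penalty, and $p=\infty$ stands for lost sales. Put
$f_p(u)=u^++pu^-$, where $\infty\cdot0=0$.

\subsection{Single-sourcing lost-sales model and policies}

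Orders arrive after time $L$. If $I(t)\ge0$ is the stock on hand and $Y(t)$
counts the demands lost by time $t$, a policy costs
\begin{equation}\label{eq:cost}
 \limsup_{T\to\infty}\frac1T\,\E\Big[\int_0^T f_p(I(t))\,dt+cY(T)\Big].
\end{equation}
The \emph{inventory position} is $I(t)$ plus the units on order. BS holds it
at an integer $S$. CO orders one unit every $1/r$ time units, with
$r<\lambda$. CBS with parameters $(S,r)$ orders one unit as soon as the
position is below $S$ and at least $1/r$ time has passed since the previous
order. Here $r$ may exceed $\lambda$. BS and CO are limiting cases, and
$C^*_{\rm CBS}\le\min\{C^*_{\rm BS},C^*_{\rm CO}\}$ \cite{Xin22}.

\subsection{Dual-sourcing model and policies}

The express lead time is $L_E\ge0$ and the regular lead time is $L_E+L$. The
cost is \eqref{eq:cost} with $p<\infty$, with $I$ the signed net inventory,
and with the number of express orders in place of $Y$. The \emph{express
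position} is net inventory plus the orders due within $L_E$. DI with integer
parameters $(S,U)$ holds the total position at $S$ and expedites only to keep
the express position at least $S-U$. TBS orders regular units at a constant
rate and expedites to keep the express position at or above a target.

\subsection{Approximation guarantees}

\begin{theorem}\label{thm:main}
Fix $\lambda>0$ and $L_E\ge0$, and let $L=\alpha c$. Then
\begin{align}
 1.099\le\ \sup_{\alpha>0}\ \limsup_{c\to\infty}
 \frac{\min\{C^*_{\rm BS},C^*_{\rm CO}\}}{\OPT_{\rm LS}}&\le1.18,
 \label{eq:mainLS}\\
 \sup_{\alpha,p>0}\ \limsup_{c\to\infty}
 \frac{\min\{C^*_{\rm DI},C^*_{\rm TBS}\}}{\OPT_{\rm DS}}&\le1.18,
 \label{eq:mainDS}\\
 \sup_{\alpha>0}\ \limsup_{c\to\infty}
 \frac{C^*_{\rm CBS}}{\OPT_{\rm LS}}&\le1.11.\label{eq:mainCBS}
\end{align}
\end{theorem}

From now on $\gamma=c/L=1/\alpha$ and $q=\lambda L$. Costs are normalized by
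$\sqrt q$, so a cost normalized by $\sqrt{\lambda c}$ in \cite{TX} is
multiplied here by $\sqrt\gamma$.

\subsection{Policy costs and normal comparison functions}

Let $Z$ be standard normal, with density $\phi$, distribution function $\Phi$,
tail $\Q$, and hazard rate $\psi=\phi/\Q$. Let $X_y$ have the law of $Z-y$
given $Z>y$. Write $m(y)$, $m_2(y)$, and $v(y)$ for its mean, second moment,
and variance. Integration by parts and differentiation give
\begin{equation}\label{eq:ident}
\begin{gathered}
 m=\psi-y,\qquad m_2=1-ym,\qquad v=1-m\psi,\\
 \psi'=m\psi,\qquad m'=-v,\qquad m_2'=\psi m_2-2m,\qquad v'=\psi(v-m^2).
\end{gathered}
\end{equation}
Thus $\psi$ increases and $m$ decreases. Appendix~\ref{app:normal} proves the
next lemma.

\begin{lemma}\label{lem:normal}
The functions $v$, $m^2/v$, and $m_2'/m'$ are nonincreasing on $\R$. In
particular, $m\psi$ is nondecreasing and $\psi$ is convex.
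\end{lemma}

The policy costs are described by
\begin{align*}
 F_p(\gamma,\beta)&=\gamma\psi(-\beta)+\min_s\E f_p(X_{-\beta}-s),&
 G_p(\gamma)&=\sqrt{2\gamma p\log(1+1/p)},\\
 F_\infty(\gamma,\beta)&=\beta+(1+\gamma)\psi(-\beta),&
 G_\infty(\gamma)&=\sqrt{2\gamma}.
\end{align*}
Put $F_p^*(\gamma)=\inf_\beta F_p(\gamma,\beta)$. For a fixed trial $\beta$,
the function $F_p(\cdot,\beta)$ is affine.

\begin{lemma}\label{lem:policy}
As $L\to\infty$ with $\gamma$ and $p$ fixed,
\[
 \frac{C^*_{\rm BS}}{\sqrt q}\to F^*_\infty(\gamma),\quad
 \frac{C^*_{\rm CO}}{\sqrt q}\to G_\infty(\gamma),\quad
 \limsup\frac{C^*_{\rm DI}}{\sqrt q}\le F^*_p(\gamma),\quad
 \limsup\frac{C^*_{\rm TBS}}{\sqrt q}\le G_p(\gamma).
\]
\end{lemma}

\begin{proof}
The upper bounds for BS, CO, and TBS are in \cite{Xin22} and
\cite[Lemma~2.2]{TX}. For the remaining claims we use the exact costs recorded
in \cite[Section~2.4]{TX}. Let $N$ be Poisson with mean $q$ and put
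$B(S,q)=\Prb(N=S)/\Prb(N\le S)$. If $(S-q)/\sqrt q\to\beta$, the local and
central limit theorems give $\sqrt q\,B(S,q)\to\psi(-\beta)$.

DI costs $\gamma qB(U,q)+\E f_p(S-N_1-N_2)$, where $N_1$ is distributed as $N$
given $N\le U$ and $N_2$ is Poisson with mean $\lambda L_E$. Take
$U=\lfloor q+\beta\sqrt q\rfloor$ and $S=U-\lfloor s\sqrt q\rfloor$. Then
$(U-N_1)/\sqrt q$ converges in law to $X_{-\beta}$ with bounded second
moments, and $\E N_2/\sqrt q\to0$. This gives the DI bound.

BS costs $[S-q+qB(S,q)]+\gamma qB(S,q)$. The bracket is the mean stock and is
nonnegative, so the cost is at least $\max\{S-q,\gamma(q-S)\}$. Hence
$(S-q)/\sqrt q$ is bounded at optimal targets, and every subsequential limit
of $C^*_{\rm BS}/\sqrt q$ equals some $F_\infty(\gamma,\beta)$.

CO costs $1/w+\gamma q(1-r/\lambda)$, where $r/\lambda=(1-e^{-w})/w$. A cost
of order $\sqrt q$ forces $w\to0$. The cost is then
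$1/w+(1+o(1))\gamma qw/2\ge(1+o(1))\sqrt{2\gamma q}$.
\end{proof}

The BS and CO limits coincide at $\gamma=1/\alpha^*$, where
$0.6978<\alpha^*<0.6979$ \cite[Section~2.4]{TX}.

\section{The lost-sales approximation}\label{sec:ls}

The lower bounds of the first two subsections hold for every
$p\in(0,\infty]$. We then set $p=\infty$ and compare them with the policy
costs.

\subsection{Backward stopping inequalities}

Let $(\mathcal F_t)$ be any filtration to which $D$ is adapted and such that
the increments of $D$ after $t$ are independent of $\mathcal F_t$. A
\emph{relaxed system} consists of such a filtration and right-continuous
adapted processes $R$ and $Y$ with integrable values. We require that $R(t)$
be $\mathcal F_{(t-L)^+}$-measurable and that $Y$ be nonnegative and
nondecreasing. With $I=R+Y-D$, define
\begin{gather*}
 \REL(L,c,p)=\inf\ \liminf_{T\to\infty}\frac1T
 \E\Big[\int_0^Tf_p(I(t))\,dt+cY(T)\Big],\\
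 \Lambda_p(\gamma)=\liminf_{L\to\infty}\frac{\REL(L,\gamma L,p)}{\sqrt q},
\end{gather*}
where the infimum is over relaxed systems. Every policy gives one: let $R$
count regular deliveries and let $Y$ count lost demands or express deliveries.
Express deliveries never exceed express orders, so $\OPT\ge\REL$ in both
models. In particular $\Lambda_p\le G_p<\infty$.

Call $(\gamma,\ell)$ an \emph{anchor} for $p$ if $\Lambda_p(\gamma)\ge\ell$.

\begin{lemma}\label{lem:shape}
The function $\Lambda_p(\gamma)$ is nondecreasing in $p$ and in $\gamma$, and
is concave and continuous in $\gamma$. For any $\rho>0$ the following hold.
\begin{enumerate}
\item[(i)] If $G_p(\gamma)\le\rho\ell$ at an anchor $(\gamma,\ell)$, then
$G_p\le\rho\Lambda_p$ on $(0,\gamma]$.
\item[(ii)] If an affine function of $\gamma$ is at most $\rho\ell$ at two
anchors, then it is at most $\rho\Lambda_p$ between them.
\end{enumerate}
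\end{lemma}

\begin{proof}
The finite-horizon cost is affine in $c$ and nondecreasing in $c$ and $p$.
Infima and lower limits preserve concavity and monotonicity, and a finite
concave function on $(0,\infty)$ is continuous. Concavity gives (ii).
Increasing $L$ shrinks the set of relaxed systems. Therefore
$\Lambda_p(\gamma)/\sqrt\gamma
=\liminf_{c\to\infty}\REL(c/\gamma,c,p)/\sqrt{\lambda c}$ is nonincreasing in
$\gamma$. Since $G_p(\gamma)/\sqrt\gamma$ is constant, (i) follows.
\end{proof}

The next inequality holds at finite parameters and needs no stationarity.

\begin{lemma}\label{lem:finite}
Let $\xi_1,\dots,\xi_K$ be independent Poisson variables of mean $q/K$. Let
$E$ be an event of probability $\eps>0$ determined by them. For $0\le j<K$,
let $E_j\supseteq E$ be determined by $\xi_1,\dots,\xi_j$, and put
$\bar\tau=K^{-1}\sum_{j<K}\Prb(E_j)$. Then
\[
 \max\Big\{\eps,\frac{1-\eps}p,\frac{\bar\tau-\eps}\gamma\Big\}\,
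 \REL(L,\gamma L,p)\ge\E\big[(\xi_1+\dots+\xi_K-q)\one_E\big].
\]
\end{lemma}

\begin{proof}
Write $\theta$ for the maximum and $M$ for the right side. Fix a relaxed
system and a time $t\ge L$, and put $t_j=t-jL/K$. Realize the variables
backward in time as $\xi_j=D(t_{j-1})-D(t_j)$, and let
$Y_j(t)=Y(t_{j-1})-Y(t_j)\ge0$. Then
\[
 I(t)=\big[R(t)+Y(t-L)-D(t-L)\big]+\sum_{j=1}^KY_j(t)-\sum_{j=1}^K\xi_j .
\]
Multiply by $\eps-\one_E$. This factor has mean zero and lies in
$[-\theta p,\theta]$, so $(\eps-\one_E)I(t)\le\theta f_p(I(t))$. The bracket
is $\mathcal F_{t-L}$-measurable, hence independent of $E$, and contributes
zero in expectation. The demand sum contributes $M$. The variable $Y_j(t)$ is
$\mathcal F_{t_{j-1}}$-measurable, while $E_{j-1}$ depends only on demand
after $t_{j-1}$. Thus
$\E[Y_j(t)\one_E]\le\E[Y_j(t)\one_{E_{j-1}}]=\Prb(E_{j-1})\,\E Y_j(t)$, and
\[
 \theta\,\E f_p(I(t))+\sum_{j=1}^K\big(\Prb(E_{j-1})-\eps\big)\E Y_j(t)\ge M .
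\]
The coefficients in the sum are nonnegative, and
$\int_L^TY_j(t)\,dt\le(L/K)Y(T)$. Integration over $[L,T]$ gives
\[
 \theta\,\E\int_0^Tf_p(I(t))\,dt+L(\bar\tau-\eps)\,\E Y(T)\ge(T-L)M .
\]
Now use $L(\bar\tau-\eps)\le\theta c$, divide by $T$, and let $T\to\infty$.
\end{proof}

With $K=1$ we have $\bar\tau=1$, and the lemma is a newsvendor bound. A barrier
makes $\bar\tau$ smaller.

\begin{theorem}\label{thm:barrier}
Let $W$ be standard Brownian motion, let $g$ be continuous on $[0,1]$ with
$g(0)<0$, and let $s\in\R$. Let $\tau$ be the infimum of the times $t\le1$
with $W_t<g(t)$, and $\tau=1$ if there are none. Put
\[
 E=\{\tau=1,\ W_1\ge s\},\qquad \eps=\Prb(E),\qquad
 \bar\tau=\E\tau,\qquad M=\E[W_1\one_E],
\]
and suppose $\eps>0$. Then for all $\gamma>0$ and $p\in(0,\infty]$,
\[
 \Lambda_p(\gamma)\ge
 \frac{M}{\max\{\eps,\ (1-\eps)/p,\ (\bar\tau-\eps)/\gamma\}} .
\]
In particular, $(\bar\tau/\eps-1,\,M/\eps)$ is an anchor for every
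$p\ge1/\eps-1$.
\end{theorem}

\begin{proof}
Fix $K$ and put $w_i=(\xi_1+\dots+\xi_i-iq/K)/\sqrt q$. Apply
Lemma~\ref{lem:finite} with $E_j=\{w_i\ge g(i/K)\text{ for }1\le i\le j\}$ and
the event $E_K\cap\{w_K\ge s\}$. As $L\to\infty$, the vector $(w_i)$ converges
in law to $(W_{i/K})$ with bounded second moments. The events are polyhedra,
whose boundaries have Gaussian measure zero. Hence the asserted inequality
holds with $E$ and $\tau$ replaced by their grid versions $E^K$ and $\tau^K$.
Here $E^K$ requires $W\ge g$ on the grid and $W_1\ge s$, and $\tau^K$ is the
first grid time with $W<g$, or $1$ if there is none. Let $K\to\infty$ through
powers of two. Path continuity gives $E^K\downarrow E$ and
$\tau^K\downarrow\tau$, and dominated convergence completes the proof.
\end{proof}

\subsection{Two explicit barriers}

For $z\in\R$ and $p<\infty$, define $y>z$ by $\Q(y)=\Q(z)\,p/(1+p)$, and put
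\begin{align}
 \gamma_p(z)&=p\Big(1-\frac{m_2(y)}{m_2(z)}\Big),&
 \ell_p(z)&=p\Big(y-z\,\frac{m(y)}{m(z)}\Big),\label{eq:root}\\
 \gamma_\infty(z)&=\frac2{\ell_\infty(z)\psi(z)}-1,&
 \ell_\infty(z)&=\frac1{m(z)}-z.\label{eq:rootLS}
\end{align}

\begin{lemma}\label{lem:root}
For every $p\in(0,\infty]$ and $z\in\R$, the pair $(\gamma_p(z),\ell_p(z))$ is
an anchor for $p$. The pair \eqref{eq:root} tends to \eqref{eq:rootLS} as
$p\to\infty$.
\end{lemma}

\begin{proof}
Let $p<\infty$. Take $g(t)=z\sqrt{1-t}-y$ and $s=-y$, so that $E=\{\tau=1\}$.
For $k=0,1,2$, put $J_k(u)=\E[(Z-u)^k\one_{\{Z>u\}}]$. The martingale with
terminal value $|W_1+y|^k\one_{\{W_1+y<0\}}$ equals
$(1-t)^{k/2}J_k\big((W_t+y)/\sqrt{1-t}\big)$ at times $t<1$. Its terminal
value vanishes on $E$, and $W_\tau=g(\tau)$ off $E$. Optional stopping gives
\begin{equation}\label{eq:mart}
 \E\big[(1-\tau)^{k/2}\one_{\{\tau<1\}}\big]=J_k(y)/J_k(z).
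\end{equation}
The case $k=0$ gives $\eps=1/(1+p)$, and $k=2$ gives
$1-\bar\tau=(1-\eps)m_2(y)/m_2(z)$. Since $\E W_\tau=0$, the case $k=1$ gives
\[
 M=-\E[g(\tau)\one_{\{\tau<1\}}]=(1-\eps)\big(y-z\,m(y)/m(z)\big).
\]
Theorem~\ref{thm:barrier} now yields the anchor \eqref{eq:root}.

As $p\to\infty$ we have $p(y-z)\to1/\psi(z)$. By \eqref{eq:ident}, with all
functions evaluated at $z$,
\[
 \ell_p\to\frac{1+zv/m}{\psi}=\frac1m-z=\frac{m_2}m,\qquad
 \gamma_p\to-\frac{m_2'}{m_2\psi}=\frac{2m}{m_2\psi}-1 .
\]
The limit is an anchor for $p=\infty$ because $\Lambda_\infty$ is continuous
and $\Lambda_\infty\ge\Lambda_p$.
\end{proof}

Near the point where the two policies tie we use a flat barrier with a
terminal threshold. Fix $a=5/8$.

\begin{lemma}\label{lem:flat}
For $0<x\le a$, the choice $g\equiv-x$, $s=a-2x$ has
\begin{gather*}
 \eps=\Phi(a)-\Phi(a-2x),\qquad M=\phi(a-2x)-\phi(a)+2x\Q(a),\\
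 \bar\tau\le4\phi(0)x-x^2+\tfrac23\phi(0)x^3 .
\end{gather*}
Moreover, $(\gamma^\flat,\ell^\flat)=\big(2e^{a^2/2}-1,\ a+1/\psi(a)\big)$ is
an anchor for $p=\infty$.
\end{lemma}

\begin{proof}
By the reflection principle, $W_1$ has density $\phi(u)-\phi(u+2x)$,
$u\ge-x$, on $\{\tau=1\}$. Integration over $u\ge a-2x$ gives $\eps$ and $M$.
Equation~\eqref{eq:mart} with $z=0$ and $y=x$ gives $\bar\tau=1-2J_2(x)$. At
$x=0$ this function and its first two derivatives equal $0$, $4\phi(0)$, and
$-2$. Its third derivative is $4\phi(x)\le4\phi(0)$, which proves the bound.
As $x\downarrow0$, the anchor $(\bar\tau/\eps-1,M/\eps)$ tends to
$(\gamma^\flat,\ell^\flat)$.
\end{proof}

Here $M>0$, so $\Lambda_p$ is positive everywhere. By Lemma~\ref{lem:policy},
the upper bounds in \eqref{eq:mainLS} and \eqref{eq:mainDS} therefore follow
from
\begin{equation}\label{eq:goal}
 \min\{F_p^*(\gamma),G_p(\gamma)\}\le1.18\,\Lambda_p(\gamma)
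 \qquad(\gamma>0,\ 0<p\le\infty).
\end{equation}

\subsection{Anchors and the uniform factor}

Table~\ref{tab:anchors} evaluates nine anchors for $p=\infty$. Each is labeled
by its value of $z$, or by $\flat$ for the flat barrier. Each row of
Table~\ref{tab:cells} gives an affine upper bound $A+B\gamma$ on the cost of
one trial policy, and bounds $(A+B\gamma)/\ell$ at two anchors. For BS, the
coefficients are $\beta+\psi(-\beta)$ and $\psi(-\beta)$, rounded up. The CBS
rows are explained in Section~\ref{sec:cap}.

\begin{table}[htbp]
\centering\small
\caption{Lost-sales anchors from \eqref{eq:rootLS} and Lemma~\ref{lem:flat}.
The values of $\psi$ are accurate to $10^{-6}$.}
\label{tab:anchors}
\begin{tabular}{@{}rrrr@{}}
\toprule
Anchor & $\psi(z)$ & $\gamma\le$ & $\ell\ge$\\\midrule
$0.5$   & 1.141078 & 0.6538 & 1.0598\\
$\flat$ &          & 1.4314 & 1.4355\\
$-0.6$  & 0.459147 & 1.8210 & 1.5441\\
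$-0.85$ & 0.346469 & 2.4243 & 1.6857\\
$-1.25$ & 0.204225 & 4.0542 & 1.9376\\
$-1.5$  & 0.138790 & 5.8290 & 2.1102\\
$-1.7$  & 0.098436 & 8.0061 & 2.2560\\
$-2$    & 0.055248 & 13.559 & 2.4865\\
$-2.5$  & 0.017638 & 38.150 & 2.8971\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[htbp]
\centering\small
\caption{Trial policies and their quotients at two anchors, rounded up.}
\label{tab:cells}
\begin{tabular}{@{}llrrll@{}}
\toprule
Policy & Trial & $A$ & $B$ & Anchors & Quotients\\\midrule
BS & $\beta=0.9$ & 1.2262 & 0.3262 & $\flat,\ -0.6$ & 1.1795,\ 1.1789\\
BS & $\beta=1$   & 1.2877 & 0.2877 & $-0.6,\ -0.85$ & 1.1733,\ 1.1777\\
BS & $\beta=1.5$ & 1.6388 & 0.1388 & $-0.85,\ -1.5$ & 1.1718,\ 1.1601\\
BS & $\beta=2.1$ & 2.1448 & 0.0448 & $-1.5,\ -1.7$  & 1.1402,\ 1.1097\\
BS & $\beta=2.1$ & 2.1448 & 0.0448 & $-1.7,\ -2$    & 1.1097,\ 1.1069\\
BS & $\beta=2.5$ & 2.5177 & 0.0177 & $-2,\ -2.5$    & 1.1091,\ 1.1022\\
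\midrule
CBS & $(n,d)=(0.25,0.53)$ & 0.8092 & 0.530 & $0.5,\ \flat$   & 1.0906,\ 1.0922\\
CBS & $(n,d)=(1,0.28)$    & 1.1729 & 0.280 & $\flat,\ -0.85$ & 1.0963,\ 1.0985\\
CBS & $(n,d)=(2.5,0.172)$ & 1.4517 & 0.172 & $-0.85,\ -1.25$ & 1.1086,\ 1.1092\\
CBS & $(n,d)=(5.5,0.108)$ & 1.7089 & 0.108 & $-1.25,\ -1.5$  & 1.1080,\ 1.1082\\
CBS & $(n,d)=(9,0.075)$   & 1.9016 & 0.075 & $-1.5,\ -1.7$   & 1.1084,\ 1.1091\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:tail}
For $z\le-2.5$, $F_\infty(\gamma_\infty(z),-z)\le1.11\,\ell_\infty(z)$.
\end{lemma}

\begin{proof}
Put $t=-z$ and $\ell=\ell_\infty(z)$. By \eqref{eq:rootLS} the left side is
$t+2/\ell$, so we need $\ell(1.11\ell-t)\ge2$. Since
$m(z)=t+\psi(z)\le t+0.018\le t/0.99$, we have $\ell\ge t+0.99/t$. Hence
\[
 \ell(1.11\ell-t)\ge(t+0.99/t)(0.11t+1.09/t)\ge0.11t^2+1.19+t^{-2}.
\]
The last expression increases for $t\ge2.5$ and equals $2.0375$ at $t=2.5$.
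\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:mainLS}]
We have $G_\infty(\gamma^\flat)<1.692<1.18\,\ell^\flat$, so
Lemma~\ref{lem:shape}(i) gives \eqref{eq:goal} for $\gamma\le\gamma^\flat$.
The six BS rows and Lemma~\ref{lem:shape}(ii) give it on
$[\gamma^\flat,\gamma_\infty(-2.5)]$. The function $\gamma_\infty(z)$ is
continuous and tends to infinity as $z\to-\infty$. Lemmas~\ref{lem:root}
and~\ref{lem:tail} therefore cover all larger $\gamma$.
\end{proof}

\subsection{Capped base-stock policies}\label{sec:cap}

For $n>0$, put $\kappa(n)=2(n\log n-n+1)/(n-1)^2$, with $\kappa(1)=1$.

\begin{lemma}\label{lem:cap}
For all $\gamma,n,d>0$,
\[
 \limsup_{L\to\infty}\frac{C^*_{\rm CBS}}{\sqrt q}
 \le d(n+\gamma)+\frac{\kappa(n)}{4d}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume $n\ne1$. Put $\mu=(n-1)d$,
$\omega=(\log n)/(2\mu)>0$, and $\delta=q^{-1/2}$. For large $q$ use
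\begin{equation}\label{eq:cappar}
 r=\lambda(1+\mu\delta),\qquad S=\lceil rL+1+\omega\sqrt q\,\rceil .
\end{equation}
Let $P(t)$ be the inventory position. Let $V(t)$ equal $S-P(t)$ plus $r$ times
the time left until the cap permits another order. Then $V$ rises by one at a
sale, is unchanged by an order, and falls at rate $r$ while positive. Also
$0\le V\le S+1$ and $S-V\le P\le S-V+1$. At most $rL+1$ units are on order, so
\begin{equation}\label{eq:stockout}
 I(t)=0\quad\Longrightarrow\quad \delta V(t)\ge\omega .
\end{equation}

We next construct a test function. The density proportional to $e^{-2\mu u}$
on $[0,\omega]$ has mean $\bar x=1/(2\mu)-\omega/(n-1)$. Put
$\eta=\bar x-(1+\gamma)d$, and define $h$ by $h(0)=0$ and
\[
 h'(x)=2\int_0^xe^{2\mu(x-u)}(u-\eta)\,du\quad(x\le\omega),\qquad
 h'(x)=1+\gamma\quad(x\ge\omega).
\]
The definitions agree at $\omega$ because
$2\int_0^\omega e^{2\mu(\omega-u)}du=1/d$. On $[0,\omega)$ we have
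$\frac12h''-\mu h'=x-\eta$, and
\[
 \tfrac12h''(\omega-)=\mu(1+\gamma)+\omega-\eta
 =\omega-\bar x+(1+\gamma)nd>0 .
\]
It follows that $\frac12h''-\mu h'\le x-\eta$ on $[0,\infty)$, where
$h''(\omega)=0$. It also follows that $h''$ is Lipschitz apart from a downward
jump at $\omega$. Taylor's formula thus gives, uniformly in $x\ge0$,
\[
 h(x+\delta)-h(x)-(1+\mu\delta)\delta h'(x)\le\delta^2(x-\eta)+O(\delta^3).
\]

Sales occur at rate $\lambda\one_{\{I>0\}}$. By \eqref{eq:stockout}, the jump
of $h(\delta V)$ that is suppressed during a stockout has size exactly
$(1+\gamma)\delta$. Since $h'(0)=0$, the drift of the bounded process
$q^{3/2}h(\delta V)/\lambda$ is at most
\[
 V-\eta\sqrt q-q(1+\gamma)\one_{\{I=0\}}+O(1).
\]
Let $\bar V$ and $\bar B$ be the averages of $\E V(t)$ and $\Prb(I(t)=0)$ over
$[0,T]$. Up to terms that vanish as $T\to\infty$, we obtain
$q(1+\gamma)\bar B-\bar V\le-\eta\sqrt q+O(1)$.

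Cumulative orders and sales differ by at most $S$, and each order is
outstanding for time $L$. Up to vanishing terms, the mean number on order is
therefore $q(1-\bar B)$, and the average cost is at most
\[
 S+1-\bar V-q(1-\bar B)+\gamma q\bar B\le(\mu+\omega-\eta)\sqrt q+O(1).
\]
Finally, $\mu+(1+\gamma)d=d(n+\gamma)$ and $\omega-\bar x=\kappa(n)/(4d)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mainCBS}]
Recall that $C^*_{\rm CBS}\le\min\{C^*_{\rm BS},C^*_{\rm CO}\}$. At the anchor
$z=0.5$ we have $G_\infty/\ell<1.08$, so Lemma~\ref{lem:shape}(i) covers
$\gamma\le\gamma_\infty(0.5)$. The CBS rows of Table~\ref{tab:cells} have
$B=d$ and $A\ge dn+\kappa(n)/(4d)$. By Lemmas~\ref{lem:cap}
and~\ref{lem:shape}(ii), they give the factor $1.11$ on
$[\gamma_\infty(0.5),\gamma_\infty(-1.7)]$. The last two BS rows and
Lemma~\ref{lem:tail} give it for all larger $\gamma$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:mainLS}]
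Take $\gamma=1/\alpha^*$. By Lemma~\ref{lem:policy}, the normalized BS and CO
costs both tend to $\sqrt{2\gamma}$. Lemma~\ref{lem:cap} with $n=1/2$ and the
best $d$ gives
$\limsup\OPT_{\rm LS}/\sqrt q\le\sqrt{2(1-\log2)(1+2\gamma)}$. The cost ratio
therefore has lower limit at least
$[(1-\log2)(2+\alpha^*)]^{-1/2}>1.099$.
\end{proof}

\section{The dual-sourcing approximation}\label{sec:ds}

We first show that the BS comparisons at square-root anchors imply DI
comparisons for every $p$. We then find, for each $p$, one anchor at which both
DI and TBS meet the factor. Throughout, $b=\log(1+1/p)$.

\subsection{Lowering the backorder penalty}

Define $H$ on $(0,\infty)$ by $H(-\log\Q(y))=\psi(y)$, and put $k=-H''$. At
$w=-\log\Q(y)$ we have $dy/dw=1/\psi(y)$, so \eqref{eq:ident} gives
\[
 H'(w)=m(y),\qquad k(w)=\frac{v(y)}{\psi(y)}>0,\qquad
 (\log k)'(w)=1-\frac{m(y)^2}{v(y)}-\frac{m(y)}{\psi(y)} .
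\]
By Lemma~\ref{lem:normal} the last expression is nondecreasing. Thus $k$ is
log-convex.

The minimizing shift in $F_p$ satisfies $\Prb(X_{-\beta}>s)=p/(1+p)=e^{-b}$.
Since $f_p(u)=(1+p)u^+-pu$, the minimum equals
$p\,(\E[X_{-\beta}\mid X_{-\beta}>s]-\E X_{-\beta})$. With
$w_0=-\log\Q(-\beta)$, this says
\begin{equation}\label{eq:DI}
 F_p(\gamma,\beta)=\gamma H(w_0)+p\,[H(w_0+b)-H(w_0)] .
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $\rho\ge1$ and $\beta\ge-z$. If
$F_p(\gamma_p(z),\beta)\le\rho\,\ell_p(z)$ holds at some
$p=p_0\in(0,\infty]$, then it holds for all $0<p\le p_0$.
\end{lemma}

\begin{proof}
Put $w=-\log\Q(z)\ge w_0$. The point $y$ in \eqref{eq:root} satisfies
$-\log\Q(y)=w+b$, so it increases with $b$. From $\psi(y)=m(y)+y$ and
$\psi(z)=m(z)+z$ we get
\[
 \frac{\ell_p(z)}p=H(w+b)-\frac{\psi(z)}{m(z)}H'(w+b).
\]
Let $\Delta(b)=[F_p(\gamma_p(z),\beta)-\rho\ell_p(z)]/p$. By \eqref{eq:root}
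and \eqref{eq:DI},
\[
 \Delta(b)=H(w_0+b)-H(w_0)\frac{m_2(y)}{m_2(z)}
 -\rho H(w+b)+\rho\frac{\psi(z)}{m(z)}H'(w+b).
\]
This function is smooth on $[0,\infty)$, and $\Delta(0)=0$. Differentiate, and
use $H'(w_0+b)-H'(w+b)=\int_{w_0}^wk(u+b)\,du$ and $m\psi=1-v$, to obtain
\[
 \frac{\Delta'(b)}{k(w+b)}
 =\int_{w_0}^w\frac{k(u+b)}{k(w+b)}\,du
 -(\rho-1)\Big(\frac1{v(y)}-1\Big)
 +\frac{H(w_0)}{m_2(z)}\,\frac{m_2'(y)}{m'(y)}
 -\rho\frac{\psi(z)}{m(z)} .
\]
The first term is nonincreasing in $b$ because $k$ is log-convex. The second
and third are nonincreasing by Lemma~\ref{lem:normal}, and the fourth is
constant. Hence, once $\Delta'$ is nonpositive, it stays nonpositive.

Suppose $p_0<\infty$, and let $b_0=\log(1+1/p_0)$. Since
$\Delta(b_0)\le0=\Delta(0)$, the derivative is nonpositive somewhere in
$(0,b_0)$. Thus $\Delta(b)\le\Delta(b_0)\le0$ for $b\ge b_0$. Suppose instead
that $p_0=\infty$. As $p\to\infty$ we have $pb\to1$, so \eqref{eq:DI} and
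Lemma~\ref{lem:root} give
$\Delta'(0)=F_\infty(\gamma_\infty(z),\beta)-\rho\ell_\infty(z)\le0$. Then
$\Delta\le0$ on $[0,\infty)$.
\end{proof}

\subsection{A common anchor for the two policies}

\begin{lemma}\label{lem:common}
Every $p\in(0,\infty)$ has an anchor $(\gamma^\dagger,\ell^\dagger)$ with
\[
 G_p(\gamma^\dagger)\le1.18\,\ell^\dagger\qquad\text{and}\qquad
 F_p(\gamma^\dagger,0.9)\le1.18\,\ell^\dagger .
\]
\end{lemma}

\begin{proof}
\emph{Case $p\le3$.} Use the anchor \eqref{eq:root} with $z=0$. Then
$\gamma^\dagger=p\,y\,m(y)$, $\ell^\dagger=py$, and $b=\int_0^y\psi$. Convexity
of $\psi$ gives
\[
 \Big(\frac{G_p(\gamma^\dagger)}{\ell^\dagger}\Big)^2=\frac{2b\,m(y)}y
 \le\psi(0)m(y)+\psi(y)m(y).
\]
The first summand decreases, while the second is nondecreasing and less than
one. On $[0,0.5]$, $[0.5,1.5]$, and $[1.5,\infty)$ the sum is therefore at most
$0.637+0.732$, $0.512+0.851$, and $0.351+1$, respectively. Each bound is below
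$1.18^2=1.3924$.

By Lemma~\ref{lem:transfer}, the DI inequality need only be checked at $p=3$.
There $\Q(y)=3/8$, so $0.3186<y<0.3187$ and $m(y)<0.6926$. Hence
$\gamma^\dagger<0.663$ and $\ell^\dagger>0.955$. Since
$\frac34\Phi(0.9)>\Phi(0.28)$, we have $H(w_0+b)<\psi(-0.28)<0.6286$. Now
\eqref{eq:DI} gives
\[
 F_3(\gamma^\dagger,0.9)<0.663\cdot0.3262+3(0.6286-0.3261)<1.124
 <1.18\cdot0.955 .
\]

\emph{Case $p>3$.} Use the flat barrier of Lemma~\ref{lem:flat}. Its
probability $\eps$ increases continuously from zero and exceeds $1/4$ at
$x=1/3$. Choose $x\in(0,1/3)$ with $\eps=1/(1+p)$, and put
$\gamma^\dagger=\bar\tau/\eps-1$ and $\ell^\dagger=M/\eps$. A hat will denote
division by $2x\phi(a)$. Then
\[
 \hat\eps=\frac1x\int_0^xe^{2u(a-u)}du,\qquad
 \hat M=\frac1{\psi(a)}+\frac{e^{2x(a-x)}-1}{2x}.
\]
For $0\le t\le a^2/2$ we have $1+t+t^2/2\le e^t\le1+1.1044\,t$. The average of
$2u(a-u)$ over $[0,x]$ is $ax-2x^2/3\ge0.4x$. Together with
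Lemma~\ref{lem:flat}, these facts give
\begin{gather}
 1+0.4x\le\hat\eps\le1+0.691x-0.736x^2,\qquad
 \hat{\bar\tau}\le2.4314-1.523x+0.406x^2,\notag\\
 1.18\,\hat M\ge1.18\,[\ell^\flat-x+x(a-x)^2]
 \ge1.6938-0.72x-1.475x^2+1.18x^3.\label{eq:Mhat}
\end{gather}
We must bound $\hat\eps\,G_p(\gamma^\dagger)$ and
$\hat\eps\,F_p(\gamma^\dagger,0.9)$ by $1.18\,\hat M$.

For TBS, $pb=1-\sum_{j\ge1}\eps^j/(j(j+1))\le1-\eps/2$. Since
$4\cdot0.61\cdot0.82>2$, the arithmetic--geometric mean inequality gives
$G_p(\gamma^\dagger)\le0.61\gamma^\dagger+0.82(1-\eps/2)$. Thus
\begin{equation}\label{eq:TBShat}
 \hat\eps\,G_p(\gamma^\dagger)
 \le0.61\,\hat{\bar\tau}+0.21\,\hat\eps-0.82\,\phi(a)\,x\,\hat\eps^{\,2}
 \le1.6932-1.052x-0.122x^2,
\end{equation}
where we used $0.82\,\phi(a)>0.269$ and $\hat\eps^{\,2}\ge1+0.8x$.

For DI, write $X=X_{-0.9}$ and $\psi_0=\psi(-0.9)$, and take the shift $s=2x$.
Since $\eps f_p(u)=\eps u+u^-$ and $\E X=0.9+\psi_0$,
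\[
 \eps F_p(\gamma^\dagger,0.9)\le\psi_0\bar\tau+\eps(0.9-2x)+\E(2x-X)^+ .
\]
The function $\phi$ is concave on $[-1,1]$, so the density of $X$ is at most
$\psi_0(1+0.9u)$ for $0\le u\le2x$. Hence
$\E(2x-X)^+\le\psi_0(2x^2+1.2x^3)$. Using $\psi_0<0.3262<\phi(a)$ and
$0.9-2x>0$, we get
\begin{align}
 \hat\eps\,F_p(\gamma^\dagger,0.9)
 &\le0.3262\,\hat{\bar\tau}+(0.9-2x)\hat\eps+x+0.6x^2\notag\\
 &\le1.6932-0.874x-1.311x^2+1.472x^3.\label{eq:DIhat}
\end{align}

The final polynomial in \eqref{eq:Mhat} exceeds those in \eqref{eq:TBShat} and
\eqref{eq:DIhat} by at least
\[
 x(0.332-1.353x+1.18x^2)\qquad\text{and}\qquad x(0.154-0.164x-0.292x^2),
\]
respectively. Both quadratic factors decrease on $[0,1/3]$, and both exceed
$0.01$ at $x=1/3$.
\end{proof}

\subsection{Coverage of all parameters}

\begin{proof}[Proof of \eqref{eq:mainDS}]
Fix $p<\infty$. Lemmas~\ref{lem:common} and~\ref{lem:shape}(i) give
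\eqref{eq:goal} for $\gamma\le\gamma^\dagger$.

Every BS comparison at a square-root anchor in Table~\ref{tab:cells} or
Lemma~\ref{lem:tail} has $\beta\ge-z$. By Lemma~\ref{lem:transfer} with
$p_0=\infty$, each of them holds at our $p$ with the factor $1.18$.
Consecutive members of the list
\[
 \gamma^\dagger,\ \gamma_p(-0.6),\ \gamma_p(-0.85),\ \gamma_p(-1.5),\
 \gamma_p(-1.7),\ \gamma_p(-2),\ \gamma_p(-2.5)
\]
thus share a trial $\beta$ that meets the factor at both anchors. By
Lemma~\ref{lem:shape}(ii), $F_p^*\le1.18\,\Lambda_p$ on the segment joining
them, in whichever order they lie. The same inequality holds at $\gamma_p(z)$
for every $z\le-2.5$. These segments and points form a connected set that
contains $\gamma^\dagger$. As $z\to-\infty$, the point $y$ in \eqref{eq:root}
has a finite limit and $m_2(z)\to\infty$, so $\gamma_p(z)\to p$. The set
therefore contains $[\gamma^\dagger,p)$.

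Finally, let $\gamma\ge p$. Then $\gamma>\gamma_p(z)$ for every $z$, so
\[
 \Lambda_p(\gamma)\ge\lim_{z\to-\infty}\ell_p(z)=pH(b).
\]
Letting $\beta\to\infty$ in \eqref{eq:DI} gives $F_p^*(\gamma)\le pH(b)$. Thus
\eqref{eq:goal} holds in this range even with the factor one.
\end{proof}

\section{Policy parameters and numerical implications}\label{sec:num}

The proofs identify policies that attain the factors. For lost sales, the best
CO policy serves when $c/L\le\gamma^\flat\approx1.431$. Otherwise one uses BS
with $S=\lfloor q+\beta\sqrt q\rfloor$, where $\beta$ minimizes
$F_\infty(\gamma,\cdot)$. For dual sourcing the switch from TBS to DI is at
$\gamma^\dagger$, and the DI targets are those in the proof of
Lemma~\ref{lem:policy}. For $0.654\le c/L\le8$, the factor $1.11$ is attained by
the CBS policy \eqref{eq:cappar} with $(n,d)$ from Table~\ref{tab:cells}.

The point $\alpha=\alpha^*$ shows the size of the change. In units of
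$\sqrt{\lambda c}$, both BS and CO have limiting cost $\sqrt2\approx1.414$
there. The newsvendor lower bound is about $0.791$, and the bound of \cite{TX}
is about $1.132$. Lemma~\ref{lem:flat} raises the lower bound to $1.199$, while
Lemma~\ref{lem:cap} gives a CBS policy with cost below $1.287$.

\section{Conclusion}

One barrier inequality gives the asymptotic factor $1.18$ for lost sales and
for dual sourcing with any backorder penalty. Combined with a cost bound that
uses both the target and the cap, it gives $1.11$ for capped base stock.

Three questions remain. The exact factor of the BS/CO pair is known only to lie
in $[1.099,1.18]$. Capped dual-index policies inherit $1.18$, and we have not
proved a smaller factor for them. Finally, our factors are asymptotic, so they
do not replace Hu's $\sqrt2$ at finite parameters. Lemma~\ref{lem:finite} holds
at all parameter values and could be a starting point for finite versions.

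\appendix

\section{Normal comparisons}\label{app:normal}

The first two assertions of Lemma~\ref{lem:normal} are classical
\cite{Sampford,BC}. We prove all three.

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Let $y_1<y_2$, and let $h_i$ be the density of $X_{y_i}/m(y_i)$. It is
proportional to $\exp\{-y_im(y_i)u-m(y_i)^2u^2/2\}$ on $u>0$. Both densities
have mass one and mean one, so
\[
 0\le\int(h_2-h_1)\log\frac{h_2}{h_1}
 =\frac{m(y_1)^2-m(y_2)^2}2\int u^2(h_2-h_1)\,du .
\]
As $m(y_1)>m(y_2)$, the ratio $m_2/m^2=1+v/m^2$ is nondecreasing. The same
computation with $e^{-u}$ in place of $h_2$ gives $m_2/m^2\le2$. Hence
$v\le m^2$, and $v'\le0$ by \eqref{eq:ident}.

The density of $X=X_y$ is proportional to $e^{-yu-u^2/2}$, so
$m'=-\operatorname{Var}X$ and $m_2'=-\operatorname{Cov}(X^2,X)$. With an
independent copy $\tilde X$,
\[
 \frac{m_2'}{m'}=\frac{\E[(X-\tilde X)^2(X+\tilde X)]}{\E[(X-\tilde X)^2]} .
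\]
This is the mean of $u+\tilde u$ under the density proportional to
$(u-\tilde u)^2e^{-y(u+\tilde u)-(u^2+\tilde u^2)/2}$ on the positive quadrant.
Its derivative in $y$ is minus the variance of $u+\tilde u$ under that density.
\end{proof}

\section{Certificate inputs}\label{app:inputs}

Besides Table~\ref{tab:anchors} and the enclosure of $\alpha^*$, the numerical
steps use the following values, each accurate to $10^{-6}$.
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
$\psi(-2.1)=0.044784$  & $\phi(0)=0.398942$        & $\kappa(0.25)=1.434405$\\
$\psi(-1)=0.287600$    & $\phi(5/8)=0.328161$      & $\kappa(2.5)=0.702868$\\
$\psi(-0.9)=0.326109$  & $\Phi(5/8)=0.734014$      & $\kappa(5.5)=0.481592$\\
$\psi(-0.28)=0.628594$ & $\Phi(1/24)=0.516618$     & $\kappa(9)=0.367969$\\
$\psi(0)=0.797885$     & $\Phi(0.28)=0.610261$     & $e^{25/128}=1.215691$\\
$\psi(1.5)=1.938677$   & $\Phi(0.9)=0.815940$      & $\log2=0.693147$\\
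$\Phi^{-1}(5/8)=0.318639$ & $\phi(\Phi^{-1}(5/8))=0.379195$ & \\
\bottomrule
\end{tabular}
\end{center}
For example, the first quotient in Table~\ref{tab:cells} is the check
$1.2262+0.3262\cdot1.4314<1.1795\cdot1.4355$.

\end{document}
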